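# ON THE ORDER OF CONVERGENCE OF SUMMATION-BY-PARTS DIFFERENCE SCHEMES FOR NONLINEAR HYPERBOLIC INITIAL-BOUNDARY-VALUE PROBLEMS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider smooth solutions of initial-boundary-value problems for nonlinear hyperbolic systems with a convex entropy in several space dimensions. We discretize them in space by summation-by-parts (SBP) difference operators of order $2p$ in the interior and $p$ near the boundary, in divergence, split, or entropy conservative form. Gustafsson's rule predicts an $L^2$ error of order $p+1$. We prove the rule for noncharacteristic boundaries, under a condition on the operator that we verify for the classical operators. If there are corners and the boundary conditions are not strictly dissipative, the estimate contains a factor $|\log h|^{1/2}$. At characteristic boundaries of constant multiplicity we show that the rule depends on a compatibility condition, without which the order is exactly $p+\frac12$. In particular, the rule is false at solid walls for the usual discretizations of the shallow water and Euler equations. We also construct an entropy conservative flux for the shallow water equations that restores the order $p+1$.

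## 1. Introduction

The subject of this paper is the accuracy of high-order difference approximations to the system

$$u_t+\sum_{k=1}^d\partial_k\,[f_k(x,u)]=s(x,t,u),\qquad x\in\Omega=(0,1)^d,\quad 0\le t\le T,\tag{1.1}$$

with initial and boundary conditions. Here $u\in\mathbb R^m$, the functions $f_k$ and $s$ are smooth, and there are smooth functions $\eta(x,u)$, $\psi_k(x,u)$ such that

$$S:=\eta_{uu}>0,\qquad \partial_u\psi_k=Sf_k.\tag{1.2}$$

We put $w=\eta_u$ and $A_k=\partial_uf_k$. By (1.2) the matrices $SA_k$ are symmetric. The class contains linear symmetric systems with variable coefficients and the shallow water and Euler equations, also in curvilinear coordinates. We assume throughout that the solution $u$ is smooth on $\overline\Omega\times[0,T]$.

Stable schemes for (1.1) are commonly built from the diagonal-norm SBP operators of Kreiss and Scherer, [KS], [Sd]. Boundary conditions are imposed by penalty terms, [CGA], and entropy conservation is achieved by two-point fluxes, [T], [FC]. These operators have order $2p$ in the interior, but only order $p$ at a fixed number of points next to the boundary. A direct energy argument therefore gives the order $p+\frac12$.

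Gustafsson, [G1], [G2], showed by normal mode analysis that for linear problems in one dimension a full order is regained, under a determinant condition. Svärd and Nordström, [SN1], [SN2], developed this theory for energy stable schemes with constant coefficients in one dimension. The resulting rule, that the global order is $p+1$, is routinely applied to nonlinear problems in several dimensions. As far as we know, it has been neither proved nor disproved for SBP schemes in that setting.

The closest results are the following. Michelson, [M], extended the convergence theorem of Strang, [Sg], to quasilinear initial-boundary-value problems by means of boundary-layer expansions. His schemes are dissipative, which central SBP schemes are not. The second-order wave equation in two dimensions is treated in [WNK]. Convergence of entropy conservative or entropy stable SBP and discontinuous Galerkin methods to smooth solutions was recently proved in [WDZ], [R], [CLS]. To our knowledge these papers do not recover the additional order at a boundary closure.

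Our approach resembles the analysis by Antonopoulos and Dougalis, [AD], of the Galerkin method for the shallow water equations. They compare the numerical solution with an approximant that is superaccurate on a uniform mesh, and they identify compatibility conditions under which the superaccuracy persists up to the boundary. A symmetrized energy estimate and a continuation argument then handle the nonlinearity. Our argument has a similar outline, but the superaccurate approximant must now be constructed, and the compatibility condition involves the scheme as well as the solution. Correctors of a related kind are used for finite volume methods in [BGP], [BS].

In Section 2 we define the schemes and prove a stability estimate by the relative entropy method, [D]. It gives the order $p+\frac12$ for all energy stable boundary treatments.

In Section 3 we show that the leading truncation error of the closure is the discrete derivative of a bounded sequence that vanishes at the boundary point. This requires that the operator on the half-line have no decaying null vector. We verify the requirement for the classical operators, of interior orders 2, 4, 6 and 8, by an arithmetic argument.

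In Section 4 we prove the estimate of order $p+1$ (Theorem 4.1). The compatibility condition is that a vector $g$, formed from normal derivatives of the solution, lie in the range of the boundary matrix. It always holds at noncharacteristic boundaries. In Section 5 we prove that it is necessary at characteristic boundaries of constant multiplicity (Theorem 5.1 and Corollary 5.1).

Section 6 contains applications and remarks. We show that the usual schemes lose half an order at solid walls, and we give an entropy conservative flux that does not. We also show that the logarithm in Theorem 4.1 cannot in general be removed.

We use the following notation. A *state* is a pair $a=(x,v)$. We usually suppress the position and the time; for example, if $v_i$ is the value of a grid function at the node $x_i$, then $f_k(v_i)$ means $f_k(x_i,v_i)$. In any coordinate direction we may impose periodicity in place of boundary conditions. The remaining sides of $\Omega$ are called *faces* and are denoted by $\Sigma$. Two distinct faces are *adjacent* if they meet. If $n$ is the outward normal, then $f_n=\sum n_kf_k$, and similarly for $A_n$, $\psi_n$, $F_n$. We write $\mathbb P_p$ for the polynomials of degree at most $p$. Positive constants independent of $h$ are denoted by $c$, $C$.

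## 2. Semidiscretization with general boundary fluxes

Let $r\ge p\ge1$. An SBP operator is given by weights $\omega_i>0$ and a matrix $Q=(q_{ij})_{i,j\ge0}$ such that

$$q_{ij}+q_{ji}=-\delta_{i0}\delta_{j0},\qquad\text{and}\qquad \omega_i=1,\quad q_{ij}=\alpha_{j-i}\quad\text{for } i\ge r.\tag{2.1}$$

Here $\alpha_l=-\alpha_{-l}$ are the coefficients of the central difference of order $2p$, so that $\alpha_l=0$ for $|l|>p$. We assume that $\sum_jq_{ij}\phi(j)=\omega_i\phi'(i)$ for all $i$ and all $\phi\in\mathbb P_p$, and we put

$$\tau_i=\omega_i^{-1}\sum_jq_{ij}(j-i)^{p+1}.\tag{2.2}$$

Then $\tau_i=0$ for $i\ge r$. We also assume that $\tau\not\equiv0$, that is, that the closure has order exactly $p$; cf. [LLN].

Let $h=1/N$. On the grid $\{ih\}_{i=0}^N$ we define a diagonal matrix $H$ and a matrix $Q^N$ by $H_i=h\omega_i$ and $Q^N_{ij}=q_{ij}$ for $i\le N/2$, and by $H_{N-i}=H_i$, $Q^N_{N-i,N-j}=-Q^N_{ij}$. We put $D=H^{-1}Q^N$. Thus

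$$Q^N+(Q^N)^T=B:=\operatorname{diag}(-1,0,\dots,0,1).$$

In a periodic direction only the interior stencil is used, and $B=0$.

On the product grid, $D^k$ denotes $D$ acting in direction $k$. The products of the weights $H_i$ define an inner product $(\cdot,\cdot)$, a norm $\|\cdot\|$, and a quadrature $\langle\cdot\rangle_\Sigma$ on each face. We have

$$\|v\|_\infty\le Ch^{-d/2}\|v\|,\qquad \langle|v|^2\rangle_\Sigma\le Ch^{-1}\|v\|^2.\tag{2.3}$$

Let $F_k$ be smooth functions of two states such that $F_k(a,b)=f_k(b)-f_k(a)+O(|b-a|^2)$, and put

$$(\mathcal Dv)_i=\sum_k\sum_jD^k_{ij}F_k(v_i,v_j).$$

The choice $F_k=f_k(b)-f_k(a)$ gives the *divergence form*, and $F_k=f_k'(a)(b-a)$ gives the *quasilinear form*. The *flux differencing* schemes, which include the usual split forms, have

$$F_k(a,b)=2\bigl(f_k^\#(a,b)-f_k(a)\bigr),\qquad f_k^\#(a,b)=f_k^\#(b,a),\qquad f_k^\#(a,a)=f_k(a).$$

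Such a flux is *entropy conservative*, [T], if for all states $a,b$ with the same position

$$(w(b)-w(a))\cdot f_k^\#(a,b)=\psi_k(b)-\psi_k(a).\tag{2.4}$$

The semidiscretization of (1.1) is

$$\partial_tu_h+\mathcal Du_h=s(u_h)+\frac1{h\omega_0}\sum_\Sigma\mathbf 1_\Sigma\,\bigl(f_n(u_h)-f^*(u_h)\bigr),\qquad u_h(0)=u(0).\tag{2.5}$$

The boundary flux $f^*=f^*_\Sigma(x,t,v)$ carries the boundary conditions and their data. It is continuous, and Lipschitz continuous in $v$. Define

$$\mathcal B(v,z)=\psi_n(v)-\psi_n(z)-(w(v)-w(z))\cdot f^*(v).$$

We assume that $f^*(u)=f_n(u)$ and that, for some small $\delta>0$ and constants $c_\Sigma\ge0$,

$$\mathcal B(v,u)\le-c_\Sigma|f^*(v)-f_n(u)|^2+C\vartheta|v-u|^3\qquad\text{on }\Sigma,\quad\text{if }|v-u|\le\delta.\tag{2.6}$$

In general $\vartheta=1$. We take $\vartheta=0$ if the scheme is *entropy stable*, by which we mean that its fluxes satisfy (2.4) and that (2.6) holds without the cubic term. A face is called *strictly dissipative* if $c_\Sigma>0$.

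For smooth $f^*$, condition (2.6) with $\vartheta=1$ and $c_\Sigma=0$ says only that the linearized boundary treatment is energy stable. Two standard strictly dissipative choices are the following.

- The characteristic penalty $f^*=f_n(v)-A_n^-(u)(v-u)$, where $A_n^-$ is the part of $A_n$ with negative eigenvalues. Here $\mathcal B(v,u)=-\frac12(v-u)^TS|A_n|(v-u)+O(|v-u|^3)$.
- The flux $f^*=f_n^\#(v,u)+\lambda(w(v)-w(u))$, with $\lambda>0$ and $f^\#$ as in (2.4). Here $\mathcal B(v,u)=-\lambda|w(v)-w(u)|^2$.

Walls are discussed in Section 6.1.

On each face we define

$$g_\Sigma(x,t)=\frac1{(p+1)!}\,\partial_\xi^{p+1}F_n\bigl(u(x,t),u(x-\xi n,t)\bigr)\Big|_{\xi=0}.\tag{2.7}$$

For a given node, let $i_\Sigma$ be its distance from $\Sigma$ in mesh steps, and let $x_\Sigma$ be its projection on $\Sigma$.

**Lemma 2.1.** *Uniformly in the nodes and in $t$,*

$$u_t+\mathcal Du-s(u)=-h^p\sum_\Sigma\tau_{i_\Sigma}\,g_\Sigma(x_\Sigma,t)+O(h^{p+1}).\tag{2.8}$$

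*If $\|e\|_\infty\le\delta$, and $\bar e_i$ is the maximum of $|e|$ over the stencil of the node $i$, then*

$$\bigl(\mathcal D(u+e)-\mathcal Du\bigr)_i=\sum_kA_k(u_i)(D^ke)_i+O(\bar e_i+h^{-1}\bar e_i^{\,2}).\tag{2.9}$$

*Proof.* Let $x$ be a node in the half of $\Omega$ next to the face where the $k$-th coordinate vanishes, at $i$ steps from that face. Let $\phi(\xi)$ be the value of $F_k$ at $u(x)$ and at the solution at the point displaced by $\xi$ in direction $k$. Then $\phi'(0)=\partial_k[f_k(x,u)]$. By Taylor's theorem and (2.2),

$$\sum_jD_{ij}\phi((j-i)h)=\phi'(0)+h^p\tau_i\frac{\phi^{(p+1)}(0)}{(p+1)!}+O(h^{p+1}).$$

If $\tau_i\ne0$ then $i<r$, and $\phi^{(p+1)}(0)/(p+1)!=-g_\Sigma(x_\Sigma)+O(h)$. The opposite face is treated by reflection. This proves (2.8).

At $b=a$, the derivatives of $F_k(a,b)$ with respect to the values in $a$ and in $b$ are $-A_k$ and $A_k$. Hence

$$F_k(u_i+e_i,u_j+e_j)-F_k(u_i,u_j)=A_k(u_i)(e_j-e_i)+O(h\bar e_i+\bar e_i^{\,2}).$$

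Since $D^k1=0$, (2.9) follows. $\square$

The next lemma reduces all our upper bounds to the construction of a comparison function.

**Lemma 2.2.** *Let $z$ be a grid function, $C^1$ in $t$, with $\|z-u\|_\infty\le Ch^{p+1}$ and $\|z_t\|_\infty\le C$. Put $\zeta=z_t+\mathcal Dz-s(z)$. Suppose that $\|\zeta\|\le C\epsilon_h$, where $h^{p+1}\le\epsilon_h=o(h^{\vartheta+d/2})$, and that at all boundary nodes*

$$\mathcal B(v,z)\le Ch^{2p+2}+C\vartheta|v-u|^3\qquad\text{if }|v-u|\le\delta.\tag{2.10}$$

*Then, for small $h$, (2.5) has a unique solution on $[0,T]$. It satisfies $\|u_h-u\|_\infty\le\delta$ and $\|u_h-u\|\le C\epsilon_h$ there.*

*Proof.* Put

$$e=u_h-z,\qquad \hat w=w(u_h)-w(z),\qquad E=\bigl(\eta(u_h)-\eta(z)-w(z)\cdot e,\,1\bigr).$$

Let $[0,t_h]\subset[0,T]$ be the largest interval on which $u_h$ exists and $\|e\|_\infty\le\frac12\delta h^\vartheta$. On this interval $E$ is equivalent to $\|e\|^2$. We have $E'=(\hat w,e_t)+(\hat w-S(z)e,z_t)$, and the last term is $O(\|e\|^2)$. Therefore

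$$E'\le-(\hat w,\mathcal Du_h-\mathcal Dz)+\sum_\Sigma\bigl\langle\hat w\cdot(f_n(u_h)-f^*(u_h))\bigr\rangle_\Sigma+C\|e\|^2+\|\zeta\|^2.\tag{2.11}$$

Fix a grid line in direction $k$ and drop the index $k$. Define

$$\hat F_{ij}=F(u_{h,i},u_{h,j})-F(z_i,z_j),\qquad \Phi_i=\hat w_i\cdot f(u_{h,i})-\psi(u_{h,i})+\psi(z_i),$$

$$G_{ij}=\tfrac12\bigl(\hat w_i\cdot\hat F_{ij}-\hat w_j\cdot\hat F_{ji}\bigr)-(\Phi_j-\Phi_i).$$

We have $\hat F_{ii}=0$, the off-diagonal part of $Q^N$ is skew, and $Q^N1=0$. Hence

$$\sum_{i,j}Q^N_{ij}\,\hat w_i\cdot\hat F_{ij}=\Phi_N-\Phi_0+\sum_{i\ne j}Q^N_{ij}G_{ij},\tag{2.12}$$

where $\Phi_N-\Phi_0$ is absent in a periodic direction.

By (1.2), $\Phi_i=\frac12e_i^TSAe_i+O(|e_i|^3)$. Thus $G_{ij}=G(z_i,z_j;e_i,e_j)$, where $G$ is a smooth function that vanishes, together with its gradient in $(e_i,e_j)$, at $e_i=e_j=0$. The states $z_i$ and $z_j$ differ by $O(h)$ when $Q^N_{ij}\neq0$. Consequently

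$$|G(z_i,z_j;e_i,e_j)-G(z_i,z_i;e_i,e_j)|\le Ch(|e_i|^2+|e_j|^2).$$

The quadratic part of $G(z_i,z_i;e_i,e_j)$ is

$$\tfrac12(e_i+e_j)^TSA(e_j-e_i)-\tfrac12\bigl(e_j^TSAe_j-e_i^TSAe_i\bigr),$$

which is zero because $SA$ is symmetric. Moreover, for a flux differencing scheme, with $a=z_i+e_i$ and $b=z_i+e_j$,

$$G(z_i,z_i;e_i,e_j)=\psi(b)-\psi(a)-(w(b)-w(a))\cdot f^\#(a,b),$$

which vanishes under (2.4). We conclude that

$$|G_{ij}|\le C(h+\vartheta\|e\|_\infty)(|e_i|^2+|e_j|^2)\le Ch(|e_i|^2+|e_j|^2).$$

We insert (2.12) in (2.11). At each boundary node the term from $\Phi_N-\Phi_0$ and the penalty term add up to $\mathcal B(u_h,z)$. By (2.10) and (2.3),

$$E'\le C\|e\|^2+\|\zeta\|^2+\sum_\Sigma\langle\mathcal B(u_h,z)\rangle_\Sigma\le C(E+\epsilon_h^2).$$

Since $E(0)\le Ch^{2p+2}$, Gronwall's lemma gives $\|e\|\le C\epsilon_h$ on $[0,t_h]$. By (2.3), $\|e\|_\infty=o(h^\vartheta)$ on this interval. Hence $t_h=T$ for small $h$. $\square$

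**Proposition 2.1.** *If $p+\frac12>\vartheta+\frac d2$ and $h$ is small, then $u_h$ exists on $[0,T]$, satisfies $\|u_h-u\|_\infty\le\delta$, and*

$$\max_{0\le t\le T}\|u_h-u\|\le Ch^{p+1/2}.$$

*Proof.* Take $z=u$ in Lemma 2.2. The leading term in (2.8) is supported in $r$ layers of nodes at each face, so that $\|\zeta\|\le Ch^{p+1/2}$. $\square$

## 3. Some superaccuracy properties of SBP operators

In this section $Q$ acts on arbitrary sequences $y=(y_j)_{j\ge0}$. The symbol of the interior stencil is

$$\hat\alpha(\kappa)=\sum_l\alpha_l\kappa^l=\tfrac12(\kappa-\kappa^{-1})\,R(2-\kappa-\kappa^{-1}),\qquad R(X)=\sum_{l=0}^{p-1}\frac{(l!)^2}{(2l+1)!}X^l.$$

Since $R>0$ on $[0,4]$, the only zeros of $\hat\alpha$ on the unit circle are $\pm1$, and they are simple. There are $p-1$ zeros $\kappa_1,\dots,\kappa_{p-1}$ inside the circle, counted with multiplicity. The remaining zeros are their reciprocals.

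We shall use the following condition on the operator.

**(N)** *If $Qy=0$ and $y_j\to0$ as $j\to\infty$, then $y=0$.*

This is a half-line version of the nullspace consistency of [SN2], which asks that the kernel of $D$ consist of the constants.

Our tool is the discrete energy flux (cf. [Tr])

$$W_J(y,y')=\sum_{i\le J<j}q_{ij}(y_iy_j'+y_i'y_j).$$

**Lemma 3.1.** (i) *If $Qy=Qy'=0$, then $W_J(y,y')=y_0y_0'$ for all $J$.*

(ii) *Let $y_j=\kappa^j$ and $y_j'=\lambda^j$, where $\hat\alpha(\kappa)=\hat\alpha(\lambda)=0$, and let $J\ge r+p$. Then $W_J(y,y')=0$ if $\kappa\lambda\ne1$, and $W_J(y,y')=\kappa\hat\alpha'(\kappa)$ if $\kappa\lambda=1$.*

*Proof.* By (2.1),

$$\sum_{i\le J}\bigl[y_i(Qy')_i+y_i'(Qy)_i\bigr]=W_J(y,y')-y_0y_0'.$$

This gives (i). In case (ii) it shows that $W_{J+1}=W_J$, while evidently $W_{J+1}=\kappa\lambda W_J$. If $\kappa\lambda=1$, then $W_J=\sum_{l>0}l\alpha_l(\kappa^l+\kappa^{-l})=\kappa\hat\alpha'(\kappa)$. $\square$

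**Lemma 3.2.** *If* (N) *holds, there is a bounded real sequence $\sigma$ such that*

$$\sigma_0=0,\qquad (Q\sigma)_i=\omega_i\tau_i\quad\text{for all }i\ge0.\tag{3.1}$$

*Proof.* Let $Y$ be the space of bounded sequences with $y_0=0$ and $(Qy)_i=0$ for $i\ge r$. The latter equations form a recurrence for $(y_j)_{j\ge r-p}$. Its bounded solutions are

$$y_j=c_1+c_2(-1)^j+\text{decaying terms},$$

and they form a space of dimension $p+1$. The first $r-p$ entries are not affected by the recurrence. Hence $\dim Y=(r-p)+(p+1)-1=r$.

It therefore suffices to show that the map $y\mapsto((Qy)_i)_{i<r}$ is injective on $Y$. Let $y\in Y$ and $Qy=0$. Since $Q1=0$, Lemma 3.1(i) gives $W_J(y,1)=W_J(y,y)=0$. We let $J\to\infty$ and use Lemma 3.1(ii), with $\hat\alpha'(1)=1$ and $\hat\alpha'(-1)=R(4)$. This gives

$$c_1=0,\qquad c_1^2-R(4)c_2^2=0.$$

Thus $y$ decays, and $y=0$ by (N). $\square$

In general $\sigma$ does not decay. For the standard operator with $p=1$, for example, $\sigma=(0,1,0,1,\dots)$. Allowing this oscillation is what makes $\sigma_0=0$ possible, and it will make the corrector invisible to the boundary flux on its own face.

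**Lemma 3.3.** *Let $p\le4$ and let the entries of $Q$ be rational. Suppose that $r\le2p$, or that the kernel of $D$ consists of the constants for all large $N$. Then* (N) *holds.*

The lemma covers the classical operators of [KS], [Sd], with any rational values of their free parameters.

*Proof.* Let $y$ be a decaying null vector. Then $y_0=W_J(y,1)\to0$, so that $y_0=0$. We first show that

$$y_j=0\qquad\text{for }j\ge r-p.\tag{3.2}$$

For $p=1$ this is clear, since the recurrence has no nonzero decaying solution.

For $p=2,3,4$ the polynomial $R$ is a rational multiple of

$$\tilde R=X+6,\qquad X^2+5X+30,\qquad 3X^3+14X^2+70X+420,$$

respectively. These are irreducible over $\mathbb Q$; for the last two, use Eisenstein's criterion at 5 and at 7. In particular the zeros of $\hat\alpha$ are simple. Let $X_\nu=2-\kappa_\nu-\kappa_\nu^{-1}$ be the roots of $R$, and let $K$ be the field that they generate. Put $\Delta_\nu=X_\nu(X_\nu-4)$. Then

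$$L:=\mathbb Q(\kappa_1,\dots,\kappa_{p-1})=K\bigl(\sqrt{\Delta_1},\dots,\sqrt{\Delta_{p-1}}\bigr).$$

We have $\tilde R(4)=10,\ 66,\ 1116$. These numbers are divisible exactly once by the primes $\pi_0=5,\ 11,\ 31$, respectively. Modulo $\pi_0$, the polynomial $\tilde R$ equals

$$X-4,\qquad (X-4)(X-2),\qquad (X-4)(3X^2+26X+19).$$

Each of these has distinct nonzero roots. (Modulo 31, the last quadratic has discriminant 14 and takes the value 16 at $X=4$.) Hence $\pi_0$ is unramified in $K$. At any prime of $K$ above $\pi_0$, one of the $\Delta_\nu$ has valuation 1 and the others are units. By irreducibility, each index $\nu$ occurs in this way for some such prime. So no nonempty product of distinct $\Delta_\nu$ is a square in $K$. By Kummer theory, for each $\nu$ there is an automorphism $\varphi_\nu$ of $L$ that exchanges $\kappa_\nu$ with $\kappa_\nu^{-1}$ and fixes the other zeros of $\hat\alpha$.

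A decaying null vector has the form $y_j=\sum_\nu c_\nu\kappa_\nu^j$ for $j\ge r-p$. Its remaining entries and the $c_\nu$ solve a finite homogeneous linear system with coefficients in $L$. It therefore suffices to prove (3.2) for solutions with values in $L$. Since $Q$ is rational, $\varphi_\nu(y)$ is then also a null vector, possibly a growing one. Lemma 3.1 gives, for large $J$,

$$0=y_0\,\varphi_\nu(y_0)=W_J(y,\varphi_\nu(y))=c_\nu\,\varphi_\nu(c_\nu)\,\kappa_\nu\hat\alpha'(\kappa_\nu).$$

Hence $c_\nu=0$ for every $\nu$, which proves (3.2).

By (3.2), $y$ is a null vector of $D$ for large $N$, and it vanishes at the first node. So $y=0$ if the kernel of $D$ consists of the constants.

Suppose instead that $r\le2p$. Then $y$ is supported in $j<p$, and $Q^Ty=0$ by (2.1). Thus

$$\sum_{j<p}\omega_jy_j\,\phi'(j)=y^TQ\phi=0\qquad\text{for all }\phi\in\mathbb P_p,$$

and again $y=0$. $\square$

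**Lemma 3.4.** *If $p\ge2$, then $\sum_i\omega_i\tau_i=0$. In particular, $\tau_j\ne0$ for some $j\ge1$.*

*Proof.* Summation by parts, applied to two polynomials in $\mathbb P_p$, shows that the weights $H_i$ integrate $\mathbb P_{2p-1}$ exactly, cf. [HZ]. Take $\phi\in\mathbb P_{p+2}$ with $\phi^{(p+1)}=(p+1)!\,(1-x)$. Since $p+1\le2p-1$, we have $(1,D\phi-\phi')=0$. On the other hand, $D\phi-\phi'$ equals $h^p\tau_i+O(h^{p+1})$ at the first $r$ nodes and $O(h^{p+1})$ at the last $r$ nodes, and it vanishes in between. Hence $h^{p+1}\sum\omega_i\tau_i=O(h^{p+2})$. $\square$

## 4. Error estimates of order $p+1$

The *compatibility condition* is the following.

**(C)** *For each face $\Sigma$ there is $\gamma_\Sigma\in C^1(\overline\Omega\times[0,T];\mathbb R^m)$ such that $A_n(u)\gamma_\Sigma=g_\Sigma$ on $\Sigma\times[0,T]$.*

It holds on every noncharacteristic face. It also holds on every face for the quasilinear form, and for the divergence form of a linear system with constant coefficients. In these two cases we may take $\gamma_\Sigma=\partial_\xi^{p+1}u(x-\xi n,t)|_{\xi=0}/(p+1)!$.

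At corners we shall use the following additional condition.

**(K)** *Each face $\Sigma'$ either is strictly dissipative, or has the property that*

$$S(u)\gamma_\Sigma\cdot\bigl(f^*_{\Sigma'}(v)-f_n(u)\bigr)=0\qquad\text{on }\Sigma'\times[0,T]$$

*for all $v$ near $u$ and all faces $\Sigma$ adjacent to $\Sigma'$.*

Condition (K) is void if there are no corners, for example in one dimension, in a channel, or on an annular grid.

**Theorem 4.1.** *Suppose that* (N) *and* (C) *hold and that $p+1>\vartheta+\frac d2$. Then, for small $h$, the solution of (2.5) exists on $[0,T]$, and*

$$\max_{0\le t\le T}\|u_h-u\|\le Ch^{p+1}|\log h|^{1/2}.\tag{4.1}$$

*If* (K) *also holds, then*

$$\max_{0\le t\le T}\|u_h-u\|\le Ch^{p+1}.\tag{4.2}$$

For $d\le3$, the restriction on $p$ is void for entropy stable schemes, and it is satisfied by all schemes with $p\ge2$.

*Proof.* We multiply $\gamma_\Sigma$ by a fixed smooth cutoff in the normal variable, so that it vanishes near the face opposite to $\Sigma$. This affects neither (C) nor (K). With $\sigma$ as in Lemma 3.2, let

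$$z=u-h^{p+1}\sum_\Sigma\sigma_{i_\Sigma}\,\chi_\Sigma\,\gamma_\Sigma.\tag{4.3}$$

The functions $\chi_\Sigma(x)$, with values in $[0,1]$, will be chosen below. Clearly $\|z-u\|_\infty\le Ch^{p+1}$ and $\|z_t-u_t\|_\infty\le Ch^{p+1}$.

We compute $\zeta=z_t+\mathcal Dz-s(z)$. At a given node, let $\Lambda_\Sigma$ be $h^{-1}$ times the oscillation of $\chi_\Sigma$ over its stencil. If the direction $k$ is tangential to $\Sigma$, the factor $\sigma_{i_\Sigma}$ is constant along the grid line. Then

$$D^k(\sigma_{i_\Sigma}\chi_\Sigma\gamma_\Sigma)=O(1+\Lambda_\Sigma).$$

If $k$ is the normal direction, then (3.1) and the boundedness of $\sigma$ give

$$D^k(\sigma_{i_\Sigma}\chi_\Sigma\gamma_\Sigma)=-n_kh^{-1}\tau_{i_\Sigma}\chi_\Sigma\gamma_\Sigma+O(1+\Lambda_\Sigma).$$

Where $\tau_{i_\Sigma}\ne0$, the node is within $rh$ of $\Sigma$. There $A_n(u)\gamma_\Sigma=g_\Sigma(x_\Sigma)+O(h)$ by (C). Combining (2.8) with (2.9) for $e=z-u$, we obtain

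$$\zeta=-h^p\sum_\Sigma\tau_{i_\Sigma}(1-\chi_\Sigma)\,g_\Sigma(x_\Sigma)+O\Bigl(h^{p+1}\bigl(1+\textstyle\sum_\Sigma\Lambda_\Sigma\bigr)\Bigr).\tag{4.4}$$

To prove (4.2), take $\chi_\Sigma=1$. Then $\|\zeta\|\le Ch^{p+1}$, and it remains to check (2.10) on each face $\Sigma'$. By (1.2),

$$\mathcal B(v,z)=\mathcal B(v,u)+(w(z)-w(u))\cdot(f^*(v)-f_n(u))+O(|z-u|^2).\tag{4.5}$$

Since $\sigma_0=0$, only the faces adjacent to $\Sigma'$ contribute to $z-u$ on $\Sigma'$. The middle term of (4.5) therefore equals

$$-h^{p+1}\sum_{\Sigma\text{ adjacent to }\Sigma'}\sigma_{i_\Sigma}\,S(u)\gamma_\Sigma\cdot(f^*(v)-f_n(u))+O(h^{2p+2}).$$

If $\Sigma'$ is strictly dissipative, this is at most $c_{\Sigma'}|f^*(v)-f_n(u)|^2+Ch^{2p+2}$. Otherwise the sum vanishes by (K). In both cases (2.6) gives (2.10), and Lemma 2.2 yields (4.2).

To prove (4.1), we may assume that there are corners. Let $\varrho_\Sigma$ be the distance to the union of the faces adjacent to $\Sigma$, and put

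$$\lambda_\Sigma=\varrho_\Sigma+\operatorname{dist}(\cdot,\Sigma)+h,\qquad \chi_\Sigma=\varrho_\Sigma/\lambda_\Sigma.$$

Now $z=u$ at all boundary nodes, so (2.10) follows directly from (2.6). The function $\lambda_\Sigma$ is Lipschitz continuous and at least $h$, so its values on a stencil are comparable. Hence $\Lambda_\Sigma\le C/\lambda_\Sigma$. Where $\tau_{i_\Sigma}\ne0$ we also have $1-\chi_\Sigma\le Ch/\lambda_\Sigma$. By (4.4),

$$\|\zeta\|^2\le Ch^{2p+2}\sum_\Sigma\|1/\lambda_\Sigma\|^2\le Ch^{2p+2}\sum_{i,j=0}^N\frac1{(i+j+1)^2}\le Ch^{2p+2}|\log h|.$$

Lemma 2.2 gives (4.1). $\square$

## 5. Loss of half an order at characteristic boundaries

We now show that the compatibility condition cannot be dispensed with. For $p\ge2$ the following lower bound does not depend on the choice of the boundary flux.

**Theorem 5.1.** *Let $p+\frac12>\vartheta+\frac d2$. Suppose that on a relatively open set $\mathcal O\subset\Sigma\times[0,T]$ there is a smooth vector field $\ell$ such that*

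$$\ell^TA_n(u)=0\ \text{ on }\mathcal O,\qquad \ell\cdot g_\Sigma\not\equiv0.$$

*If $p=1$, suppose also that $\ell\cdot(f^*(v)-f_n(u))=O(|v-u|^2)$ on $\mathcal O$. Then, for small $h$,*

$$ch^{p+1/2}\le\max_{0\le t\le T}\|u_h-u\|\le Ch^{p+1/2},\qquad \max_{0\le t\le T}\|u_h-u\|_\infty\ge ch^p.$$

*Proof.* Existence and the upper bound are given by Proposition 2.1. Let $e=u_h-u$ and

$$M^2=\int_0^Th^{d-1}\sum_{i_\Sigma<r+p}|e|^2\,dt,$$

where the sum extends over the nodes in the first $r+p$ layers at $\Sigma$. Since $M\le Ch^{-1/2}\max_t\|e\|$ and $M\le C\max_t\|e\|_\infty$, it suffices to prove that $M\ge ch^p$.

Let $\phi$ be the product of $\ell$ with a smooth scalar function supported in $\mathcal O$, away from the other faces and from $t=0,T$. We choose it so that $\int_0^T\int_\Sigma\phi\cdot g_\Sigma=1$. We also choose $j$ with $\tau_j\ne0$. If $p\ge2$, we take $j\ge1$ by Lemma 3.4.

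Consider the nodes with $i_\Sigma=j$ and $(x_\Sigma,t)\in\operatorname{supp}\phi$. By Lemma 2.1, at these nodes

$$e_t+\sum_kA_k(u)D^ke=h^p\tau_jg_\Sigma+\frac{\delta_{j0}}{h\omega_0}\bigl(f_n(u_h)-f^*(u_h)\bigr)+O\bigl(h^{p+1}+\bar e+h^{-1}\bar e^{\,2}\bigr).\tag{5.1}$$

We multiply by $h^{d-1}\phi(x_\Sigma,t)$, sum over the layer, and integrate in time. The resulting terms are estimated as follows.

- The term with $e_t$ is $O(M)$, by integration by parts.
- The terms with a tangential $D^k$ are $O(M)$, by summation by parts, since $A_k^T\phi$ is smooth along the layer.
- In the normal direction, $\phi^TA_n(u)=O(h)$ on the layer. This compensates for the factor $h^{-1}$ in $D^k$, so this term is also $O(M)$.
- The penalty term is present only if $j=0$, and then $p=1$. By our hypotheses $\phi\cdot(f_n(u_h)-f^*(u_h))=O(|e|^2)$, so it contributes $O(h^{-1}M^2)$.

The first term on the right of (5.1) contributes $h^p\tau_j(1+o(1))$. Hence

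$$h^p\le C(M+h^{-1}M^2)$$

for small $h$. Since $p\ge1$, this implies $M\ge ch^p$. $\square$

**Corollary 5.1.** *Let $p\ge2$ and $p+\frac12>\vartheta+\frac d2$, and let* (N) *hold. Suppose that there are no corners, or that all faces are strictly dissipative. Suppose also that $A_n(u)$ has constant rank on each $\Sigma\times[0,T]$. If*

$$g_\Sigma(x,t)\in\operatorname{range}A_n(u(x,t))\qquad\text{at all boundary points},$$

*then $\max_t\|u_h-u\|=O(h^{p+1})$. Otherwise $\max_t\|u_h-u\|$ is of exact order $h^{p+1/2}$.*

*Proof.* The Moore–Penrose inverse $A_n^\dagger$ of a smooth matrix function of constant rank is smooth. In the first case, apply Theorem 4.1 with $\gamma_\Sigma=A_n^\dagger g_\Sigma$, extended constantly in the normal direction. In the second case, apply Theorem 5.1 with $\ell=(I-A_nA_n^\dagger)g_\Sigma$. $\square$

## 6. Remarks

### 6.1. Solid walls for the shallow water and Euler equations

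Let $d=2$. For the shallow water equations $u=(\rho,\rho V_1,\rho V_2)$, where $\rho>0$ is the depth and $V$ the velocity, and

$$f_1=(\rho V_1,\ \rho V_1^2+P,\ \rho V_1V_2),\qquad P=\tfrac12\rho^2.$$

For the Euler equations of an ideal gas, $\rho$ is the density, $P$ is the pressure, and the total energy $\mathcal E$ is a fourth unknown.

With the usual entropies, the momentum components of $w$ are $\beta V$, and $\psi_n=\beta P\,V\cdot n$. Here $\beta=1$ for shallow water and $\beta=\rho/P$ for the Euler equations.

At a wall, $V\cdot n=0$ for the exact solution. The standard *wall flux* has the momentum components $(P+\lambda V\cdot n)\,n$, with $\lambda\ge0$, and its other components vanish. For this flux $\mathcal B(v,u)=-\lambda\beta(V\cdot n)^2$, where $\beta$ and $V$ are evaluated at $v$. Thus (2.6) holds with $c_\Sigma=0$ and without the cubic term.

For two states $a,b$, let $\{\cdot\}$ denote the arithmetic mean, and let $[\cdot]$ denote the value at $b$ minus the value at $a$. Denote by $\mathfrak f_1,\mathfrak f_2,\dots$ the components of $f_1^\#$. The kinetic energy preserving fluxes satisfy

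$$\mathfrak f_3=\mathfrak f_1\{V_2\}.\tag{6.1}$$

They include the entropy conservative fluxes of [FMT] for shallow water and of [C] for the Euler equations.

**Proposition 6.1.** *Consider either system in a channel, periodic in $x_2$, with wall fluxes at $x_1=0,1$. Let the scheme be in divergence form, or in flux differencing form with (6.1). Let $p\ge2$, or $p\ge1$ if the scheme is entropy stable. Then there is a smooth solution for which the $L^2$ error is of exact order $h^{p+1/2}$, and the maximum-norm error is at least $ch^p$.*

*Proof.* Take the initial values $\rho=1$, $V_1=\sin\pi x_1$, $V_2=x_1^p$, and also $P=1$ for the Euler equations. The unknowns $\rho,V_1,P$ solve a one-dimensional problem with smooth 2-periodic data. Its solution is smooth for a short time, and by symmetry $V_1=0$ at the walls. The component $V_2$ is transported by $V_1$, and is therefore smooth on $[0,1]$.

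Let $\ell=(-V_2,0,1)$, with a fourth component 0 for the Euler equations. Then $\ell^TA_1=V_1\ell^T$, so that $\ell^TA_n=0$ on the wall. Also $\ell\cdot(f^*(v)-f_n(u))=0$ there. We have

$$\ell(a)\cdot F_1(a,b)=\begin{cases}(\rho V_1)(b)\,[V_2]&\text{in divergence form},\\ \mathfrak f_1(a,b)\,[V_2]&\text{under (6.1)}.\end{cases}$$

Let $t=0$, and let $a$ and $b$ be the states at $x_1=0$ and $x_1=\xi$. Then $[V_2]=\xi^p$ and $(\rho V_1)(b)=\pi\xi+O(\xi^2)$. By symmetry and consistency of the flux, $\mathfrak f_1=\frac\pi2\xi+O(\xi^2)$. Hence $\ell\cdot g_\Sigma=-\pi$ or $-\pi/2$ at $t=0$, and Theorem 5.1 applies. $\square$

By Theorem 5.1, the same loss occurs for every smooth solution with $\ell\cdot g_\Sigma\not\equiv0$ on a wall.

### 6.2. Fluxes that restore the order $p+1$

For the shallow water equations, define

$$f_1^\#=\begin{pmatrix}\{\rho\}\{V_1\}\\ \{\rho\}\{V_1\}^2+\frac12\{\rho^2\}\\ \{\rho\}\{V_1\}\{V_2\}\end{pmatrix}+\frac14\{\rho\}[V_2]\begin{pmatrix}0\\ [V_2]\\ -[V_1]\end{pmatrix},\tag{6.2}$$

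and define $f_2^\#$ by exchanging the two directions. The first term is the entropy conservative flux of [FMT]. The second term is symmetric in $a,b$ and vanishes for $a=b$. It is also orthogonal to $[w]$, since $w=(\rho-\frac12|V|^2,V_1,V_2)$. Hence (6.2) is entropy conservative.

**Proposition 6.2.** *Consider the shallow water equations in the unit square, discretized with the flux (6.2) and an operator satisfying* (N). *Suppose that each side is either a wall with a wall flux, or strictly dissipative with $\vartheta=0$ in (2.6). Suppose also that $(V\cdot n)^2\ne\rho$ on the boundary. Then, for every $p\ge1$ and small $h$,*

$$\max_{0\le t\le T}\|u_h-u\|\le Ch^{p+1}.$$

The normal velocity is allowed to vanish or to change sign on the open sides.

*Proof.* We verify (C) and (K) for $\Sigma=\{x_1=0\}$; the other sides are alike. The third component of (6.2) is $\frac12\{\rho\}\bigl(V_1(a)V_2(b)+V_1(b)V_2(a)\bigr)$. With $\ell$ as above, it follows that

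$$\ell(a)\cdot F_1(a,b)=V_1(a)\,\{\rho\}[V_2].$$

Therefore $\ell\cdot g_\Sigma=-V_1\tilde g$, where

$$\tilde g=\frac1{(p+1)!}\,\partial_\xi^{p+1}\bigl(\{\rho\}[V_2]\bigr)\Big|_{\xi=0},$$

and $a,b$ are the two states in (2.7).

The first two equations of the system $-A_1\gamma=g_\Sigma$ involve only $\gamma_1,\gamma_2$, and their determinant is $V_1^2-\rho\ne0$. They determine smooth functions $\gamma_1,\gamma_2$. Given these two equations, the third is equivalent to $V_1\,\ell\cdot\gamma=V_1\tilde g$. It is solved by $\gamma_3=V_2\gamma_1+\tilde g$. Extending $\gamma$ constantly in $x_1$, we obtain (C).

Let $\Sigma'$ be a wall adjacent to $\Sigma$. Then $V_2\equiv0$ along $\Sigma'$, so that $\tilde g=0$ and $\gamma_3=0$ at the common corner. Hence $\gamma_3=0$ on $\Sigma'$. The third component of $S\gamma$ is $(\gamma_3-V_2\gamma_1)/\rho$, and it therefore vanishes on $\Sigma'$. On the other hand, only the third component of $f^*(v)-f_n(u)$ can be nonzero on $\Sigma'$. Thus (K) holds, and Theorem 4.1 applies. $\square$

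For the Euler equations in a channel there is a conservative remedy, although it is not entropy conservative. Put $\mu=\rho V_1$, $Z=(1,V_1,V_2,(\mathcal E+P)/\rho)$ and $\mathbf e=(0,1,0,0)$, so that $f_1=\mu Z+P\mathbf e$. Take

$$f_1^\#=\tfrac12\bigl(\mu(a)Z(b)+\mu(b)Z(a)\bigr)+\{P\}\,\mathbf e.$$

If $\mu(a)=0$, then $F_1(a,b)=[\mu]\,Z(a)+[P]\,\mathbf e$. The vectors $Z(a)$ and $\mathbf e$ span the range of $A_1(a)$. By Corollary 5.1, the order is $p+1$ for $p\ge2$, provided that (N) holds.

### 6.3. The logarithm in (4.1)

Consider the acoustic system $P_t+\operatorname{div}V=0$, $V_t+\nabla P=0$ in the unit square, with the pressure prescribed on the boundary. We use the divergence form with the standard operator for $p=1$, which has $r=1$ and $\omega_0=\frac12$. The boundary flux is $f^*=(V\cdot n,\ P_D\,n)$, where $P_D$ is the boundary datum. Then $\mathcal B(v,u)=0$ and $\vartheta=0$. Conditions (N) and (C) hold, so that (4.1) is valid.

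**Proposition 6.3.** *For the solution $P=x_1^2-x_2^2$, $V=-t\nabla P$, and for small $h$, we have*

$$\|u_h(t)-u(t)\|\ge c\,t\,h^2|\log h|^{1/2}.$$

*Proof.* Let $e_0,e_1,e_2$ be the errors in $P,V_1,V_2$. Put $T_k=D^kP-\partial_kP$, and let $\tilde D^k$ be $D-H^{-1}B$ acting in direction $k$. Then

$$\partial_te_k+\tilde D^ke_0=-T_k,\qquad k=1,2.$$

The adjoint of $\tilde D^k$ is $-D^k$, and $D^1$ commutes with $D^2$. Hence, for every time-independent grid function $\Theta$,

$$\frac d{dt}\bigl[(e_1,D^2\Theta)-(e_2,D^1\Theta)\bigr]=-(T_1,D^2\Theta)+(T_2,D^1\Theta).$$

Take $\Theta=\max\{0,-\log(2|x|+2h)\}$, which vanishes near the sides $x_k=1$. Away from these sides, $T_1$ equals $h$ on $x_1=0$, $T_2$ equals $-h$ on $x_2=0$, and both vanish elsewhere. Summing along the two sides, we find that the right-hand side equals $h^2\Theta(0)=h^2|\log2h|$. Since $\|D^k\Theta\|\le C|\log h|^{1/2}$, the result follows by integration in time. $\square$

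### 6.4. Cases not covered

If the rank of $A_n$ changes along a face and (C) fails, we have only the upper bound of Proposition 2.1, and we do not know the exact order. For $p\ge5$, or for irrational coefficients, condition (N) must be checked separately for each operator. By the proof of Lemma 3.2, it amounts to the nonvanishing of one $r\times r$ determinant. Finally, all our results concern the semidiscrete scheme (2.5). We have not analyzed time stepping or interior artificial dissipation, and the latter may change the order at a wall.

## References

[AD] D.C. Antonopoulos and V.A. Dougalis, Notes on error estimates for the standard Galerkin-finite element method for the shallow water equations, arXiv:1403.5699, 2014.

[BGP] D. Bouche, J.-M. Ghidaglia and F. Pascal, Error estimate and the geometric corrector for the upwind finite volume method applied to the linear advection equation, SIAM J. Numer. Anal. 43 (2005), 578–603.

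[BS] P.A. Bakhvalov and M.D. Surnachev, On the order of accuracy of finite-volume schemes on unstructured meshes, arXiv:2404.04157, 2024.

[C] P. Chandrashekar, Kinetic energy preserving and entropy stable finite volume schemes for compressible Euler and Navier–Stokes equations, Commun. Comput. Phys. 14 (2013), 1252–1286.

[CGA] M.H. Carpenter, D. Gottlieb and S. Abarbanel, Time-stable boundary conditions for finite-difference schemes solving hyperbolic systems: methodology and application to high-order compact schemes, J. Comput. Phys. 111 (1994), 220–236.

[CLS] X.-K. Chen, Y. Liu and C.-W. Shu, The error estimate of entropy-stable discontinuous Galerkin methods for hyperbolic conservation laws, arXiv:2608.06642, 2026.

[D] C.M. Dafermos, The second law of thermodynamics and stability, Arch. Rational Mech. Anal. 70 (1979), 167–179.

[FC] T.C. Fisher and M.H. Carpenter, High-order entropy stable finite difference schemes for nonlinear conservation laws: finite domains, J. Comput. Phys. 252 (2013), 518–557.

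[FMT] U.S. Fjordholm, S. Mishra and E. Tadmor, Well-balanced and energy stable schemes for the shallow water equations with discontinuous topography, J. Comput. Phys. 230 (2011), 5587–5609.

[G1] B. Gustafsson, The convergence rate for difference approximations to mixed initial boundary value problems, Math. Comp. 29 (1975), 396–406.

[G2] B. Gustafsson, The convergence rate for difference approximations to general mixed initial-boundary value problems, SIAM J. Numer. Anal. 18 (1981), 179–190.

[HZ] J.E. Hicken and D.W. Zingg, Summation-by-parts operators and high-order quadrature, J. Comput. Appl. Math. 237 (2013), 111–125.

[KS] H.-O. Kreiss and G. Scherer, Finite element and finite difference methods for hyperbolic partial differential equations, in *Mathematical Aspects of Finite Elements in Partial Differential Equations*, Academic Press, 1974, 195–212.

[LLN] V. Linders, T. Lundquist and J. Nordström, On the order of accuracy of finite difference operators on diagonal norm based summation-by-parts form, SIAM J. Numer. Anal. 56 (2018), 1048–1063.

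[M] D. Michelson, Convergence theorem for difference approximations of hyperbolic quasi-linear initial-boundary value problems, Math. Comp. 49 (1987), 445–459.

[R] H. Ranocha, Convergence of entropy-conservative summation-by-parts discretizations to smooth solutions of hyperbolic conservation laws, arXiv:2607.27049, 2026.

[Sd] B. Strand, Summation by parts for finite difference approximations for d/dx, J. Comput. Phys. 110 (1994), 47–67.

[Sg] G. Strang, Accurate partial difference methods II. Non-linear problems, Numer. Math. 6 (1964), 37–46.

[SN1] M. Svärd and J. Nordström, On the order of accuracy for difference approximations of initial-boundary value problems, J. Comput. Phys. 218 (2006), 333–352.

[SN2] M. Svärd and J. Nordström, On the convergence rates of energy-stable finite-difference schemes, J. Comput. Phys. 397 (2019), 108819.

[T] E. Tadmor, The numerical viscosity of entropy stable schemes for systems of conservation laws. I, Math. Comp. 49 (1987), 91–103.

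[Tr] L.N. Trefethen, Instability of difference models for hyperbolic initial boundary value problems, Comm. Pure Appl. Math. 37 (1984), 329–367.

[WDZ] Z.A. Worku, D.C. Del Rey Fernández and D.W. Zingg, Convergence of entropy-stable continuous summation-by-parts discretizations of symmetric hyperbolic conservation laws, arXiv:2603.18369, 2026.

[WNK] S. Wang, A. Nissen and G. Kreiss, Convergence of finite difference methods for the wave equation in two space dimensions, Math. Comp. 87 (2018), 2737–2763.
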